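# Certifying BDD Algorithms with a Telescoping Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Couillard, Czerner, Esparza and Majumdar: the standard BDD algorithm for counting the models of a quantified boolean formula can act as the prover of an interactive protocol at little extra cost.

The original prover represents every polynomial of the protocol by an extended BDD and then evaluates it. We show that this is unnecessary. Each message equals the value left by the previous one, plus a weighted sum over the recursive calls of Apply on a single level. This follows from one telescoping identity.

All three parts of the theorem are proved from the definitions, for the same protocol and with the same bounds. With the textbook BDD operations, the argument also gives constant-factor overhead for the prover.

## 1 Introduction

A user who depends on the verdict of a solver needs a way to check it. Conventional certificates, such as resolution proofs, can be exponentially longer than the input. Interactive protocols avoid this problem. Since IP = PSPACE [6, 8], a randomised verifier can check the answer to any PSPACE problem in polynomial time by questioning a prover. The classical prover, however, works through an entire truth table.

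Couillard, Czerner, Esparza and Majumdar [2] showed that a prover can use binary decision diagrams (BDDs) [1] instead. They study #CP, a counting problem that contains QBF and #SAT, and design a protocol CPCertify for it. Suppose the natural BDD algorithm solves an instance $\varphi$ with $n$ variables in time $T>n|\varphi|$. Their main theorem says that the prover then needs time $O(nT)$ and the verifier time $O(n^2|\varphi|)$.

The difficulty lies with the prover. At each binary gate it is questioned about a chain of $n+1$ polynomials, and in general only one of them has a BDD. The proof in [2] represents the others by *extended BDDs* (eBDDs). It builds them with a breadth-first rewriting version of Apply, whose correctness takes six lemmas and a correspondence between BDDs and polynomials. A further algorithm evaluates them [2, Appendices D–F].

In this paper we compute only the *differences* between consecutive messages. Every recursive call of the ordinary Apply has a polynomial. Subtract from it a weighted average of the polynomials of its two subcalls, and add up the results with suitable weights. The sum telescopes to the polynomial of the first call, and the terms on level $i$ are exactly the difference needed for the $i$-th message (Lemma 1). So the prover answers all questions about a gate in two passes over the calls that the solver has already made.

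The rewriting algorithm, its invariants and the evaluation of eBDDs are thus no longer needed. The theorem of [2] also asserts that the eBDDs can be computed in time $O(T)$. Our prover does not use them, but we prove this part too, in one paragraph.

**Additional Related Work.** The protocol is due to [2], and so is the insight that the calls of Apply contain the information the prover needs. The degree reduction is Shen's [9], and the soundness argument is the standard one of [6], as adapted in [2]. We include both to be self-contained.

Section 5.3 of [2] sketches how caching top-down coefficients and bottom-up values on eBDDs lowers the prover's time to $O(T)$. Our two passes come from that sketch. The model checker iSMC [4] also achieves constant-factor overhead. It retains eBDDs, in a new representation that supports a global computation cache. Our contribution is therefore the proof, and not the $O(T)$ bound.

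Algebraically, Lemma 1 is a Doob martingale decomposition with field elements in place of probabilities, written out on the graph of calls. For multilinear $p$ it is an expansion $p-p(a)=\sum_i(x_i-a_i)q_i$ of the kind used in [7]. Linear-time provers working on explicit tables are given in [10], and protocols for resolution in [3, 5].

## 2 Preliminaries

**Interactive protocols.** *Prover* makes a claim and exchanges messages with a randomised *Verifier*, who finally accepts or rejects. The protocol is *complete* if a true claim followed by correct answers is always accepted. Its *failure probability* is the largest probability with which any Prover gets a false claim accepted. As in [2], field operations and operations on BDD nodes have unit cost.

**Polynomials.** Fix a prime field $\mathbb F$ of odd order and variables $x_1,\dots,x_n$, with $n\ge1$. A polynomial is *multilinear in $x_i$* if it has degree at most 1 in $x_i$, and *multilinear* if this holds for all $i$. We write $p\wedge q:=pq$ and $p\vee q:=p+q-pq$, and let $\circledast$ stand for either operation.

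**Degree reduction.** The operator
$$\delta_i\,p:=(1-x_i)\,p|_{x_i=0}+x_i\,p|_{x_i=1}$$
replaces every positive power of $x_i$ by $x_i$. For $0\le i\le n$ let $p^{(i)}:=\delta_{i+1}\cdots\delta_n\,p$. Thus $p^{(n)}=p$ and $p^{(i-1)}=\delta_i\,p^{(i)}$. Unfolding the definition gives
$$p^{(i)}=\sum_{b_{i+1},\dots,b_n\in\{0,1\}}p(x_1,\dots,x_i,b_{i+1},\dots,b_n)\prod_{j>i}x_j^{b_j}(1-x_j)^{1-b_j}.\tag{1}$$
This yields the usual uniqueness property:

> **(U)** $p^{(i)}$ is the only polynomial that is multilinear in $x_{i+1},\dots,x_n$ and coincides with $p$ whenever bits are substituted for these variables.

Indeed, $p^{(i)}$ has both properties by (1). If $q$ has them too, then the first gives $q=q^{(i)}$, and the second gives $q^{(i)}=p^{(i)}$ by (1).

## 3 Circuits with Partial Evaluation

A *circuit with partial evaluation* (CP) is an expression of the form
$$\varphi::=\mathsf{true}\mid\mathsf{false}\mid x_i\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\pi_{[x_i:=b]}\,\varphi\qquad(b\in\{0,1\}).$$
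The operator $\pi_{[x_i:=b]}$ binds $x_i$ and sets it to $b$. Quantifiers are expressible: for example, $\exists x_i\,\psi$ is $\pi_{[x_i:=0]}\psi\vee\pi_{[x_i:=1]}\psi$.

The distinct subexpressions of $\varphi$ are its *gates*, and $|\varphi|$ is their number. They form an acyclic graph with an edge from each gate to each of its operands. Throughout, $n$ counts both free and bound variables.

> **#CP.** *Input:* a CP $\varphi$. *Output:* the number of assignments that satisfy $\varphi$.

We count assignments in $\{0,1\}^n$. Counting over the free variables only divides the result by a known power of 2.

**Structure of the rest of the paper.** Section 4 recalls CPCertify. Section 5 presents the telescoping identity, the resulting Prover, and the main result, Theorem 1. The proofs are in Appendices A–D.

## 4 An Interactive Protocol for #CP

### 4.1 Arithmetisation

Each gate $\psi$ gets a polynomial $f_\psi$. The leaves $\mathsf{true}$, $\mathsf{false}$ and $x_i$ get $1$, $0$ and $x_i$, and
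$$f_{\neg\psi}:=1-f_\psi,\qquad f_{\pi_{[x_i:=b]}\psi}:=f_\psi|_{x_i=b},\qquad f_{\psi_1\circledast\psi_2}:=(f_{\psi_1}\circledast f_{\psi_2})^{(0)}.$$
The circuit $\operatorname{conv}(\varphi)$ spells out this computation, with a separate gate for each application of a $\delta_i$. Its gates therefore carry the polynomials $f_\psi$ and, for each binary gate of $\varphi$, the chain $(f_{\psi_1}\circledast f_{\psi_2})^{(i)}$, $0\le i\le n$.

By induction, $f_\psi$ is multilinear and agrees with $\psi$ on $\{0,1\}^n$. So by (1), the number of satisfying assignments is $2^nf_\varphi(\frac12,\dots,\frac12)$ modulo $|\mathbb F|$. This determines the number once $|\mathbb F|$ exceeds a known upper bound, such as $2^n$.

### 4.2 Sweeps

We phrase the protocol in terms of one subroutine. Let $P$ have degree at most 2 in each variable. A *sweep for $P$* turns one or more claims of the form $P^{(0)}(a)=k$, with $a\in\mathbb F^n$ and $k\in\mathbb F$, into a single claim about $P$ at a point $r$.

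A sweep has $n$ steps. After step $i$, a pair $(a,k)$ stands for the claim
$$P^{(i)}(r_1,\dots,r_i,a_{i+1},\dots,a_n)=k.$$
Step $i$ runs as follows.

1. For each claim, Prover sends a polynomial $q(X)$ of degree at most 2. The correct answer to this challenge is
$$q^*(X):=P^{(i)}(r_1,\dots,r_{i-1},X,a_{i+1},\dots,a_n).\tag{2}$$
2. Verifier rejects unless $(1-a_i)\,q(0)+a_i\,q(1)=k$ holds for each claim.
3. Verifier draws one $r_i\in\mathbb F$ uniformly at random, sends it, and sets $k:=q(r_i)$ in each claim.

After step $n$ every claim reads $P(r)=k$. Verifier rejects if the values $k$ differ, and otherwise keeps one copy.

The test in item 2 comes from $P^{(i-1)}=\delta_iP^{(i)}$, which gives
$$(1-a_i)\,q^*(0)+a_i\,q^*(1)=P^{(i-1)}(r_1,\dots,r_{i-1},a_i,\dots,a_n).\tag{3}$$

### 4.3 CPCertify

**Initialisation.** Prover sends some $K\in\mathbb F$, claiming $f_\varphi(\frac12,\dots,\frac12)=K$. The gates of $\varphi$ are then processed, parents before children.

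**Round for a leaf.** Verifier evaluates the claims about the leaf directly, and rejects if one is false.

**Round for an internal gate $\psi$.** Since $f_\psi^{(0)}=f_\psi$, a sweep for $f_\psi$ *merges* all claims about $f_\psi$ into one, say $f_\psi(a)=k$. In this sweep Verifier admits only answers of degree at most 1, so the test reads $q(a_i)=k$. The merged claim is then replaced as follows.

- If $\psi=\neg\psi'$, the new claim is $f_{\psi'}(a)=1-k$.
- If $\psi=\pi_{[x_i:=b]}\psi'$, the new claim is $f_{\psi'}(a')=k$, where $a'$ is $a$ with $a_i$ replaced by $b$.
- If $\psi=\psi_1\circledast\psi_2$, a sweep for $P:=f_{\psi_1}\circledast f_{\psi_2}$ first turns the claim into $P(r)=k'$. Prover sends $k_1,k_2\in\mathbb F$, and Verifier rejects unless $k_1\circledast k_2=k'$. The new claims are $f_{\psi_1}(r)=k_1$ and $f_{\psi_2}(r)=k_2$.

This is the protocol of [2, Section 4.3], with the degree bounds made explicit. The merging sweep is step (b) there, with the variables taken in increasing order. The other sweep consists of the steps (c.4) along a chain.

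The description in [2] differs in two details, and our proofs cover both versions. First, it writes out the whole assignment in every challenge, whereas we send only $r_i$. Second, it omits step $i$ when the step is *idle*, meaning that $x_i$ is not free at the gate or that the claims being merged already agree on $a_i$. Omitting an idle step amounts to taking $r_i:=a_i$, which changes no claim.

**Proposition 1.** *CPCertify is complete and has failure probability at most $4n|\varphi|/|\mathbb F|$.*

## 5 A BDD-based Prover

### 5.1 The Call Graph of Apply

A BDD is a terminal $0$ or $1$, of level 0, or a node $s=\langle x_i,s_0,s_1\rangle$ of level $i$, whose children are distinct BDDs of lower level. Equal nodes are shared, and $|s|$ is the number of nodes reachable from $s$. The polynomial of a BDD is given by
$$[\![0]\!]:=0,\qquad[\![1]\!]:=1,\qquad[\![\langle x_i,s_0,s_1\rangle]\!]:=(1-x_i)[\![s_0]\!]+x_i[\![s_1]\!].$$
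It is multilinear, involves no variable above the level of the BDD, and agrees on $\{0,1\}^n$ with the function that the BDD represents.

**BDDSolver.** The algorithm BDDSolver computes a BDD $B_\psi$ for every gate $\psi$, children first, and counts the models of $B_\varphi$. By (U), we have $[\![B_\psi]\!]=f_\psi$.

At a binary gate it runs $\mathrm{Apply}_\circledast(u,v)$ on the BDDs of the operands. A *call* of this procedure is a pair $z=(s,t)$ of nodes, and its level $\ell(z)$ is the larger of their levels. A call of level $i\ge1$ makes two subcalls $z_0,z_1$, where $z_b$ replaces each component of level $i$ by its $b$-child. Calls are memoised.

The calls reachable from the *root* $(u,v)$ form the *call graph* $G$. Every node of $u$ and $v$ occurs in some call, so $|u|,|v|\le|G|$. We write $G_\psi$ for the call graph at the gate $\psi$. As in [2, Appendices E and G], the running time $T$ of BDDSolver accounts for these calls and for the size of every BDD produced:
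$$\sum_{\psi\text{ binary}}|G_\psi|+\sum_\psi|B_\psi|=O(T).\tag{4}$$

For a call $z=(s,t)$ let $P_z:=[\![s]\!]\circledast[\![t]\!]$. Directly from the definitions, a call $z$ of level $i$ satisfies:
$$P_z\text{ involves only }x_1,\dots,x_i,\qquad\text{and}\qquad P_z|_{x_i=b}=P_{z_b}\ \text{ if }i\ge1.\tag{5}$$

### 5.2 A Telescoping Identity

Fix a call graph $G$ and a point $a\in\mathbb F^n$, and let $P:=[\![u]\!]\circledast[\![v]\!]$ be the polynomial of the root. For a call $z$ of level $i\ge1$, label the edge to $z_0$ by $1-a_i$ and the edge to $z_1$ by $a_i$. Give the root the *weight* $w(u,v):=1$, and every other call $y$ the weight
$$w(y):=\sum_{\text{edges }z\to y}w(z)\cdot\operatorname{label}(z\to y).$$
If the $a_i$ were probabilities, $w(y)$ would be the probability that a random walk from the root visits $y$.

Let $E_i\,p:=(1-a_i)\,p|_{x_i=0}+a_i\,p|_{x_i=1}$ be the corresponding average over $x_i$, and put
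$$Q_0:=\sum_{\ell(z)=0}w(z)\,P_z,\qquad Q_i:=\sum_{\ell(z)=i}w(z)\,(P_z-E_iP_z)\quad(1\le i\le n).$$

**Lemma 1 (Telescoping).** *For $0\le i\le n$,*
$$P^{(i)}(x_1,\dots,x_i,a_{i+1},\dots,a_n)=Q_0+Q_1+\dots+Q_i.$$

For $i=n$ the reason is that every call except the root is added and subtracted with the same weight. The other cases follow by averaging, which removes the terms from the right one at a time.

**Example 1.** Let $v=\langle x_1,0,1\rangle$, $u=\langle x_2,v,1\rangle$ and $\circledast=\wedge$, so that $P=(1-x_2)x_1^2+x_2x_1$. The calls of level 1 are $(v,v)$ and $(1,v)$, with weights $1-a_2$ and $a_2$. We get
$$Q_0=a_1,\qquad Q_1=(1-a_2)(x_1^2-a_1)+a_2(x_1-a_1),\qquad Q_2=(x_2-a_2)(x_1-x_1^2).$$
Here $Q_0$ is the true value $P^{(0)}(a)$, the sum $Q_0+Q_1$ is Prover's first message, and $Q_0+Q_1+Q_2=P$.

**Answering a sweep.** Suppose the claim $(a,k)$ is true before step $i$. Comparing the cases $i-1$ and $i$ of Lemma 1 shows that the correct answer (2) is
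$$q^*(X)=k+Q_i(r_1,\dots,r_{i-1},X).\tag{6}$$
So step $i$ needs only the calls of level $i$.

Prover stores a value $\operatorname{val}(s)$ for each node $s$ of $u$ and $v$ whose level has been passed. In step $i$, let $L_s(X):=\operatorname{val}(s)$ if $s$ has level below $i$, and $L_s(X):=(1-X)\operatorname{val}(s_0)+X\operatorname{val}(s_1)$ if $s$ has level $i$.

> **Answer**$(G,a,k)$
>
> Compute the weights $w$, by decreasing level. Set $\operatorname{val}(0):=0$ and $\operatorname{val}(1):=1$.
>
> For $i=1,\dots,n$:
>
> 1. Let $h(X):=\sum w(z)\,\big(L_s(X)\circledast L_t(X)\big)$, summed over the calls $z=(s,t)$ of level $i$.
> 2. Send $q(X):=k+h(X)-(1-a_i)\,h(0)-a_i\,h(1)$, and receive $r_i$.
> 3. Set $k:=q(r_i)$, and set $\operatorname{val}(s):=L_s(r_i)$ for all nodes $s$ of level $i$.

If the sweep has several claims, Prover runs one copy for each. In an omitted step it does the same computation with $r_i:=a_i$ and sends nothing.

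**Proposition 2.** *If $P^{(0)}(a)=k$, then* Answer$(G,a,k)$ *gives the correct answers for this claim throughout a sweep for $P$. It takes time $O(|G|+n)$ and ends with $\operatorname{val}(u)=[\![u]\!](r)$ and $\operatorname{val}(v)=[\![v]\!](r)$.*

This covers merging as well, because $f_\psi=[\![B_\psi]\!]\wedge[\![1]\!]$ and the call graph of $\mathrm{Apply}_\wedge(B_\psi,1)$ is a copy of $B_\psi$.

### 5.3 Efficient Certification

To state the theorem in full we need the eBDDs of [2]. An *eBDD* is built like a BDD, but may also contain *product nodes* $\langle s\circledast t\rangle$, where $s$ and $t$ are BDDs. Such a node has the larger of their levels, and its polynomial is $[\![s]\!]\circledast[\![t]\!]$. A product of two terminals denotes its value, and a decision node with equal children denotes that child. Neither convention affects polynomials. An eBDD *for* a gate of $\operatorname{conv}(\varphi)$ is one that has the polynomial of this gate. As in [2, Section 5.3], the eBDDs of one chain share their storage.

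**Theorem 1 (Main Result; Theorem 1 of [2]).** *Let $\varphi$ be a CP with $n$ variables on which BDDSolver takes time $T>n|\varphi|$. Then:*

*(a) Prover obtains eBDDs for all gates of $\operatorname{conv}(\varphi)$ in time $O(T)$.*

*(b) Prover answers all challenges of CPCertify correctly in total time $O(nT)$.*

*(c) Verifier needs time $O(n^2|\varphi|)$, and the failure probability is at most $4n|\varphi|/|\mathbb F|$.*

The proof gives slightly more. When Verifier sends only the $r_i$, its time is $O(n|\varphi|)$. If in addition negation and partial evaluation traverse their argument, as the textbook procedures do, then Prover's time is $O(T)$.

## 6 Conclusion

We have derived Prover's messages in CPCertify from one telescoping sum over the calls of Apply. The solver runs unchanged, apart from keeping its memo tables. Lemma 1 uses nothing about the call graph except property (5), so it holds for any memoised recursion that splits on the variables in a fixed order and has this property. We have not implemented the new Prover, and leave open how it compares in practice with those of [2, 4].

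## A Proof of Proposition 1

If all pending claims are true, then correct answers pass every test, by (3) and the definition of $f_\psi$, and they produce true claims. This proves completeness.

Now let the initial claim be false. An accepting run ends with no claims pending, so at some point the last false claim disappears. This can only happen in a step of a sweep. Indeed, a false claim about a leaf causes rejection, the end of a sweep discards only duplicates, and the claims passed to the children of a gate imply the claim they replace.

Consider a step, and condition on everything that precedes the draw of $r_i$. Suppose that the tests have passed and that the sweep contains a false claim. Fix one such claim, and let $q$ be Prover's answer for it. By (3), $q^*$ would have failed the test, so $q\ne q^*$. The claim becomes true only if $q(r_i)=q^*(r_i)$. Both polynomials have degree at most 2, so this has probability at most $2/|\mathbb F|$.

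Each gate has at most two sweeps of $n$ steps. A union bound gives $4n|\varphi|/|\mathbb F|$. ∎

## B Proof of Lemma 1

By (5), a call $z$ of level $j\ge1$ satisfies $E_jP_z=(1-a_j)P_{z_0}+a_jP_{z_1}$. Hence
$$Q_0+\dots+Q_n=\sum_y\Big(w(y)-\sum_{\text{edges }z\to y}w(z)\cdot\operatorname{label}(z\to y)\Big)P_y=P,$$
because the bracket is 1 at the root and 0 at every other call.

Apply $E_n,E_{n-1},\dots,E_{i+1}$ to this equation, in this order. Each $E_j$ is linear and satisfies $E_jE_j=E_j$, so $E_jQ_j=0$. It fixes $Q_0,\dots,Q_{j-1}$, which by (5) do not involve $x_j$. Therefore
$$Q_0+\dots+Q_i=E_{i+1}\cdots E_nP.$$
The right-hand side unfolds to the sum (1) for $P$, with $a_j$ in place of $x_j$ for all $j>i$. ∎

## C Proof of Proposition 2

We show by induction that, before step $i$, the claim $(a,k)$ is true and $\operatorname{val}(s)=[\![s]\!](r_1,\dots,r_{i-1})$ for all nodes $s$ of level below $i$. This holds for $i=1$.

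If it holds for $i$, then $L_s(X)=[\![s]\!](r_1,\dots,r_{i-1},X)$ for all nodes of level at most $i$. So the polynomial sent is $k+Q_i(r_1,\dots,r_{i-1},X)$, which is correct by (6). Setting $X:=r_i$ gives the statement for $i+1$.

Sorting the calls and nodes into levels takes time $O(|G|+n)$. After that, each call, edge, node and step costs $O(1)$ field operations. ∎

## D Proof of Theorem 1

Prover runs BDDSolver and keeps all $B_\psi$ and $G_\psi$. By (4), this takes time $O(T)$.

**Part (a).** The BDD $B_\psi$ is an eBDD with polynomial $f_\psi$. It remains to represent $P^{(i)}$ for a binary gate with call graph $G$. Read each call $z$ of level $j>i$ as the decision node $\langle x_j,z_0,z_1\rangle$, and each call $(s,t)$ of level at most $i$ as the product node $\langle s\circledast t\rangle$. The root is then an eBDD. Its polynomial is multilinear in $x_{i+1},\dots,x_n$, since levels decrease along edges and the product nodes do not involve these variables. Substituting bits for them selects a path from the root to a product node $z$, and turns the polynomial into $P_z$. By (5), the same substitution turns $P$ into $P_z$. So the polynomial is $P^{(i)}$, by (U). Thus $G$ already stores all $n+1$ eBDDs of the chain: each is specified by the number $i$, and its nodes can be accessed in constant time. The additional time is $O(n|\varphi|)\subseteq O(T)$.

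**Part (b).** Prover computes $K$ by evaluating $B_\varphi$ bottom-up at $(\frac12,\dots,\frac12)$. It uses Answer in every sweep, and sends $k_1:=\operatorname{val}(u)$ and $k_2:=\operatorname{val}(v)$ at every binary gate. By Proposition 2 all answers are correct, and so all claims remain true. The costs are:

- $O(|B_\varphi|+n)$ for the initial claim;
- $O(|G_\psi|+n)$ for the second sweep at each binary gate $\psi$;
- $O(|B_{\psi'}|+n)$ for each edge $\psi\to\psi'$ of $\varphi$, to merge the one claim that this edge creates.

There are at most $2|\varphi|$ edges, so the terms $n$ add up to $O(n|\varphi|)\subseteq O(T)$. If $\psi$ is binary, then $|B_{\psi'}|\le|G_\psi|$. By (4), everything except the edges leaving unary gates therefore costs $O(T)$.

A gate $\psi'$ has at most $2n+1$ unary parents, namely $\neg\psi'$ and the gates $\pi_{[x_i:=b]}\psi'$. So the remaining edges cost $O(nT)$, again by (4). If the unary operations traverse their argument, then BDDSolver itself spends time $\Omega(|B_{\psi'}|)$ on each such edge, and the total is $O(T)$.

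**Part (c).** The failure probability is bounded in Proposition 1. Verifier handles the initial claim, one claim per edge and one merged claim per gate. Each of these $O(|\varphi|)$ claims enters at most one sweep, where it costs $O(1)$ per step. Creating a claim or checking it at a leaf costs $O(n)$. The total is $O(n|\varphi|)$.

Writing out every challenge in full adds $O(n)$ per claim and step, for both parties. This amounts to $O(n^2|\varphi|)\subseteq O(nT)$, which is within the bounds of (b) and (c). ∎
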